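\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Computing the Dimension of Planar Posets\\ is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension of a poset is the least number of linear orders whose intersection is the poset. We prove that it is $\NP$-complete to decide whether a poset with a planar diagram has dimension at most three, even if its height is two. This answers the question whether dimension is hard to compute for planar posets. The same reduction shows that the problem is $\XNLP$-hard with the pathwidth of the cover graph as parameter. We simulate the nondecreasing counter machines of Bodlaender, Groenland, Nederlof and Swennenhuis, and store the value of a counter in the amount by which a path winds in a Schnyder wood.
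\end{abstract}

\section{Introduction}
\label{section:introduction}

Dushnik and Miller~\cite{DM41} defined the dimension of a poset in 1941, and the complexity of computing it was one of the twelve open problems of Garey and Johnson~\cite{GJ79}. Posets of dimension at most two can be recognized in polynomial time. Yannakakis~\cite{Yan82} proved that testing for dimension at most $d$ is $\NP$-complete for each fixed $d\geq 3$, and that for $d\geq 4$ this holds for posets of height two. The case of dimension three and height two was shown to be hard much later, by Felsner, Musta\c{t}\u{a} and Pergel~\cite{FMP17}.

Since the 1970s, much of dimension theory has been concerned with \emph{planar} posets, those with a diagram without crossings. A planar poset has dimension at most two if it has a least and a greatest element~\cite{BFR72}, at most three if it has a least element~\cite{TM77}, and at most four if it has height two~\cite{FLT10}. In general, the dimension of planar posets is unbounded~\cite{Kel81}. Blake, Hodor, Micek, Seweryn and Trotter recently bounded the dimension in terms of the largest standard example in the poset. Their bound is polynomial for posets with a planar cover graph~\cite{PD1}, and linear for planar posets~\cite{PD2}.

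These results do not say whether the dimension of a planar poset can be computed exactly. In July 2026, Blake et al.~\cite{PD2} recorded that it remains open whether this problem is $\NP$-hard. We also know of no hardness result for the larger class of posets with a planar cover graph. One difficulty is that the best understood planar structures are always three-dimensional: by Schnyder's theorem~\cite{Sch89}, the incidence poset of every planar graph has dimension at most three.

Our starting point comes from parameterized complexity. Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS} introduced a machine with $k$ counters that can only go up, and that must pass a fixed sequence of checks on two counters at a time. They proved that acceptance by such machines is complete for the class $\XNLP$. They then simulated the machines in scheduling and layout problems, by laying out a rigid time line and reading the value of a counter from the displacement of a flexible part against it.

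\paragraph{Our contribution}
We carry out such a simulation inside a planar poset, with winding in the role of displacement.

\begin{theorem}
\label{theorem:main}
Deciding whether a planar poset has dimension at most three is $\NP$-complete, even for posets of height two. For these posets, the problem is also $\XNLP$-hard when parameterized by the pathwidth of the cover graph.
\end{theorem}

Neither the dimension nor the height in the theorem can be lowered, unless $\mathrm{P}=\NP$. As Table~\ref{table:overview} shows, the complexity for planar posets of height two is now known for every $d$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Class of posets & $d\leq 2$ & $d=3$ & $d\geq 4$ \\ \hline
all & in P & $\NP$-c.~\cite{Yan82} & $\NP$-c.~\cite{Yan82} \\
height two & in P & $\NP$-c.~\cite{FMP17} & $\NP$-c.~\cite{Yan82} \\
planar & in P & $\NP$-c., Theorem~\ref{theorem:main} & open \\
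planar, height two & in P & $\NP$-c., Theorem~\ref{theorem:main} & always yes~\cite{FLT10} \\ \hline
\end{tabular}
\caption{The complexity of testing for dimension at most $d$, for fixed $d$.}
\label{table:overview}
\end{table}

The proof has three steps. We first turn a counter machine into a planar graph with edge lengths that has to be folded onto a line. We then replace each edge by a strip of triangles. If we may bound the outdegrees of vertices in a Schnyder wood, then each strip can be forced to wind a prescribed amount, either to the left or to the right. The windings cancel along every cycle, and so they describe a folding. Finally, we enforce the outdegree bounds with a planar poset on sixteen elements, which we call a \emph{plug}. A plug hangs from a single vertex and occupies one of its three outgoing directions.

\paragraph{Related techniques}
Besides the machines and the rigid time line of~\cite{BGNS}, we build on the following ideas. Gadgets that wind in one of two directions were used by Garg and Tamassia~\cite{GT01} to prove that upward and rectilinear planarity testing are $\NP$-hard, and by Jansen et al.~\cite{JKKLMS23} to prove $\mathrm{W}[1]$-hardness of these problems for treewidth. Folding a graph onto a line was studied by Saxe~\cite{Sax79}. For planar graphs it is dual to an orientation problem for flows, and flow problems of this kind were shown to be $\XNLP$-hard in~\cite{BCW22} and, on planar graphs, in~\cite{BS24}. Our first step is in the same spirit; we give a direct proof of the version we need. To complete a plane graph to a triangulation we use the closure operation of Poulalhon and Schaeffer~\cite{PS06}. The plug was inspired by work of Felsner and Nilsson~\cite{FN11}, which shows that an element above all vertices of an outerplanar graph strongly restricts a realizer of size three.

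\paragraph{Paper overview.}
Section~\ref{section:preliminaries} fixes terminology and states the known results that we use. Section~\ref{section:blocks} proves the hardness of two intermediate problems. Section~\ref{section:application} introduces the plug and proves Theorem~\ref{theorem:main}. Section~\ref{section:conclusion} lists some remaining questions.

\section{Preliminaries}
\label{section:preliminaries}

We discuss posets in Subsection~\ref{subsection:basic}, counter machines in Subsection~\ref{subsection:machines}, and the connection between linear orders and triangulations in Subsection~\ref{subsection:schnyder}.

\subsection{Basic notions}
\label{subsection:basic}

We write $[a,b]$ for the set of integers from $a$ to $b$. Posets and graphs are finite, and graphs are simple.

A \emph{realizer} of a poset $P$ is a family of linear orders whose intersection is $P$, and $\dim(P)$ is the least size of a realizer. Equivalently, $\dim(P)\leq d$ if and only if the elements can be placed in $\R^d$ such that $x\leq y$ in $P$ exactly when the point of $x$ is coordinatewise at most the point of $y$. The \emph{height} of $P$ is the largest number of elements in a chain. The \emph{cover graph} of $P$ has an edge $xy$ whenever $x<y$ and no element lies strictly between them. The poset is \emph{planar} if its cover graph can be drawn without crossings such that each edge goes upward from its smaller to its larger end.

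\begin{theorem}[Di Battista, Liu and Rival~\cite{DLR90}]
\label{theorem:dlr}
A poset of height two is planar if and only if its cover graph is planar.
\end{theorem}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags, such that each edge lies in a bag and the bags containing any given vertex form a nonempty interval. Its width is the largest size of a bag minus one, and the \emph{pathwidth} of the graph is the least such width. When pathwidth is the parameter, a decomposition is part of the input and its width is the parameter value.

\subsection{The class XNLP and counter machines}
\label{subsection:machines}

A parameterized problem is in $\XNLP$~\cite{EST15,BGNS} if a nondeterministic algorithm solves instances of size $N$ with parameter $k$ in time $f(k)N^{O(1)}$ and space $f(k)\log N$, for a computable function $f$. Hardness is defined by parameterized reductions that use space $O(f(k)+\log N)$. It implies $\mathrm{W}[t]$-hardness for all $t$~\cite{BGNS}.

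We write $A\preceq B$ if there is a logarithmic space many-one reduction from $A$ to $B$ that increases the parameter by at most an additive constant. This relation is transitive, and it transfers both $\NP$-hardness and $\XNLP$-hardness.

A \emph{nondeterministic nondecreasing checking counter machine} (NNCCM) is given by positive integers $k$ and $n$ and a sequence of $r$ \emph{checks}. A check is a tuple $(i,j,\alpha,\beta)$ with $i,j\in[1,k]$ and $\alpha,\beta\in[0,n]$. A vector $x\in[0,n]^k$ of counter values \emph{fails} this check if $x_i=\alpha$ and $x_j=\beta$. The machine \emph{accepts} if there are vectors $x^1\leq x^2\leq\dots\leq x^r$ in $[0,n]^k$ such that, for each $t$, the vector $x^t$ does not fail the $t$th check.

\begin{verse}
{\sc Accepting NNCCM}\\
{\bf Input:} An NNCCM, with its integers written in unary.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Is the machine accepting?
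\end{verse}

\begin{theorem}[Bodlaender et al.~\cite{BGNS}]
\label{theorem:nnccm}
The problem {\sc Accepting NNCCM} is complete for $\XNLP$.
\end{theorem}

We also need hardness in the classical sense. It follows from the repetition argument that is used for scheduling in~\cite{BGNS}.

\begin{lemma}
\label{lemma:clique}
Given a graph $G$ and an integer $k$ with $2\leq k\leq |V(G)|$, one can construct in polynomial time an NNCCM with $k$ counters that accepts if and only if $G$ has a clique of size $k$. Hence {\sc Accepting NNCCM} is $\NP$-hard.
\end{lemma}

\begin{proof}
Let $V(G)=[0,n]$. A block consists of all checks $(i,j,\alpha,\beta)$ for which $i<j$ and the vertices $\alpha,\beta$ are equal or nonadjacent. The machine performs $kn+1$ such blocks. A clique gives a constant accepting sequence of vectors. Conversely, a nondecreasing sequence in $[0,n]^k$ changes at most $kn$ times. So an accepting sequence is constant during some block, and its value there lists a clique.
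\end{proof}

\subsection{Three linear orders and triangulations}
\label{subsection:schnyder}

Let $<_1,<_2,<_3$ be linear orders on a set $V$. A nonempty set $\sigma\subseteq V$ is \emph{closed} if each element of $V\setminus\sigma$ lies above all of $\sigma$ in at least one of the orders.

Suppose that all singletons are closed. Of two distinct elements, one then lies above the other in exactly two of the orders, and we say that it \emph{beats} the other. The \emph{cone} $C_i(v)$ consists of the elements that lie above $v$ in $<_i$ and below $v$ in the other two orders. So $v$ beats precisely the elements of its three cones. If $C_i(v)$ is nonempty, then $\mu_i(v)$ denotes its least element in $<_i$.

\begin{lemma}
\label{lemma:cones}
Suppose that all singletons are closed and that $C_i(v)\neq\emptyset$. Then $\{v,\mu_i(v)\}$ is closed, and every closed set that contains $v$ and meets $C_i(v)$ contains $\mu_i(v)$.
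\end{lemma}

\begin{proof}
Let $u\notin\{v,\mu_i(v)\}$. If $u>_j v$ for some $j\neq i$, then $u$ lies above both elements in $<_j$. Otherwise $u\in C_i(v)$, and $u$ lies above both in $<_i$. For the second statement, if $u\in C_i(v)$, then there is no order in which $\mu_i(v)$ lies above both $v$ and $u$.
\end{proof}

A \emph{plane triangulation} is a plane graph all of whose faces are triangles. The vertices and edges that are not on the outer face are called \emph{inner}. A \emph{3-orientation} is an orientation of the inner edges in which every inner vertex has outdegree three.

\begin{theorem}[Schnyder~\cite{Sch89}; de Fraysseix and Ossona de Mendez~\cite{FO01}]
\label{theorem:schnyder}
\leavevmode
\begin{enumerate}
\item[(a)] If there are three linear orders on the vertices of a graph for which all singletons and all edges are closed, then the graph is planar.
\item[(b)] Every plane triangulation has a 3-orientation.
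\item[(c)] For every 3-orientation of a plane triangulation, there are three linear orders on the inner vertices with the following properties. Every singleton, edge and face that consists of inner vertices is closed, and the tail of each edge between inner vertices beats its head.
\end{enumerate}
\end{theorem}

Part (c) combines the two papers. Every 3-orientation underlies a Schnyder wood~\cite{FO01}, and the orders are linear extensions of the inclusion orders of the three kinds of regions of this wood~\cite{Sch89}. See also~\cite[Chapter 2]{Fel04}.

Finally, consider a cycle $C$ in a connected plane multigraph all of whose faces have length three. The cycle may have length two. If $\nu$ vertices lie strictly on one side of $C$, then by Euler's formula the number of edges strictly on that side is
\begin{equation}
\label{equation:euler}
3\nu+|C|-3 .
\end{equation}

\section{Building Blocks}
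\label{section:blocks}

This section treats two intermediate problems, {\sc Planar Folding} and {\sc Capacitated Representation}. The first translates counter machines into planar graphs. The second translates integers into properties of three linear orders.

\subsection{Planar Folding}
\label{subsection:folding}

\begin{verse}
{\sc Planar Folding}\\
{\bf Input:} Planar graph $H$; for each edge $e$, an integer length $w(e)\geq 0$ in unary.\\
{\bf Parameter:} The pathwidth of $H$.\\
{\bf Question:} Is there a function $\varphi:V(H)\to\Z$ with $|\varphi(u)-\varphi(v)|=w(uv)$ for all edges $uv$?
\end{verse}

We call such a function $\varphi$ a \emph{folding}.

\begin{theorem}
\label{theorem:folding}
{\sc Accepting NNCCM} $\preceq$ {\sc Planar Folding}, and the latter problem is $\XNLP$-complete.
\end{theorem}

\begin{proof}
For membership, note that the values of $\varphi$ can be taken between $0$ and the sum of all lengths. We guess them along the path decomposition, and remember only those of the current bag.

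For the reduction, take a machine with $k$ counters and range $[0,n]$. We may assume $k\geq 2$. We discard the checks $(i,i,\alpha,\beta)$ with $\alpha\neq\beta$, as no vector fails them. Counter $i$ gets the \emph{scale} $\lambda_i=kn+i$, and we let $R=kn\lambda_k$.

\begin{claim}
\label{claim:scales}
For $i\neq j$, the map $(x,y)\mapsto\lambda_ix+\lambda_jy$ is injective on $[0,n]^2$.
\end{claim}

\begin{proof}
Suppose $\lambda_i(x-x')=\lambda_j(y'-y)$. Then $\lambda_j/\gcd(\lambda_i,\lambda_j)$ divides $x-x'$. This quotient exceeds $n$, since $\gcd(\lambda_i,\lambda_j)\leq|i-j|<k$. So $x=x'$ and $y=y'$.
\end{proof}

We first build a directed multigraph $D$ in which each arc is labeled by a set of integers. A \emph{solution} of $D$ is a function $\psi:V(D)\to\Z$ such that $\psi(v)-\psi(u)$ belongs to the label of $uv$, for each arc $uv$. The labels that we use are
\[
A_i=\{\lambda_ix : x\in[0,n]\},\qquad N_z=[z-R,z+R]\setminus\{z\},\qquad [0,R].
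\]
For $z\in[0,R]$, the set $N_z$ contains every element of $[0,R]$ other than $z$.

\paragraph{The front}
During the construction we maintain a directed path $y_0,y_1,\dots,y_k$, the \emph{front}, whose arcs have the labels $A_1,\dots,A_k$ in some order. The arc $y_{p-1}y_p$ with label $A_i$ \emph{stores} counter $i$. In a solution $\psi$, the value of this counter on the front is $(\psi(y_p)-\psi(y_{p-1}))/\lambda_i$. Initially $D$ is just the front, with the counters in the order $1,\dots,k$. We extend $D$ by two operations.
\begin{itemize}
\item \textbf{Swap at $p\in[1,k-1]$.} Suppose that $y_{p-1}y_p$ and $y_py_{p+1}$ store counters $i$ and $j$. Add a vertex $y$, an arc $y_{p-1}y$ with label $A_j$, and an arc $yy_{p+1}$ with label $A_i$. Replace $y_p$ by $y$ in the front. By Claim~\ref{claim:scales}, all counters keep their values.
\item \textbf{Raise.} Suppose that $y_{k-1}y_k$ stores counter $i$. Add a vertex $y$ and arcs $y_{k-1}y$ and $y_ky$, both with label $A_i$. Replace $y_k$ by $y$ in the front. The new value of counter $i$ can be any integer from its old value up to $n$, and the other values stay the same.
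\end{itemize}

\paragraph{Simulating a check}
A \emph{rotation} consists of swaps at $1,2,\dots,k-1$; it moves the first counter to the end of the front. For each check $(i,j,\alpha,\beta)$ in turn, we do the following.
\begin{enumerate}
\item Perform $k$ rotations, each followed by a raise. This allows every counter to increase, and restores the order of the counters.
\item If $i\neq j$, perform $k$ further rotations. At the first swap that exchanges $i$ and $j$, say at $p$, add a \emph{test arc} $y_{p-1}y_{p+1}$ with label $N_z$, where $z=\lambda_i\alpha+\lambda_j\beta$. If $i=j$, add instead a test arc with label $N_{\lambda_i\alpha}$, parallel to the arc that stores counter $i$.
\end{enumerate}
By Claim~\ref{claim:scales}, a test arc is violated exactly when the current values fail its check. After the last check, let $s$ and $t$ be the first and last vertex of the front. We add an arc $st$ with label $[0,R]$. Following~\cite{BGNS}, we call it the \emph{floor}.

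A solution of $D$ gives an accepting sequence of vectors, by reading off the values at the test arcs. Conversely, an accepting sequence specifies counter values on all fronts, starting from zero. We let $\psi(y_p)$ be the sum of the scaled values on the first $p$ arcs of the front. This is consistent between successive fronts, and it is a solution. Thus the machine accepts if and only if $D$ has a solution.

The multigraph $D$ is planar. Indeed, the front always runs along the outer face, and each new vertex can be drawn in that face, next to the vertex that it replaces. A test arc is drawn as a diagonal of the 4-cycle created by its swap, or alongside the arc to which it is parallel. The floor is drawn in the outer face.

Let $h(y_p)=p$ on the initial front, let $h(y)=p$ for a vertex created by a swap at $p$, and let $h(y)=h(y_k)+1$ for a vertex created by a raise. Then $\Delta_e=h(v)-h(u)$ is positive for each arc $e=uv$. Without the floor, $D$ is acyclic with $s$ as its only source and $t$ as its only sink. So every other arc lies on a directed path from $s$ to $t$ that avoids the floor.

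\paragraph{From labels to lengths}
Each label has the form
\[
\Big\{c+\sum_{j\in J}g_j : J\subseteq[1,m]\Big\}
\]
with $m\geq1$ and positive integers $g_1,\dots,g_m$. For $A_i$, take $c=0$ and $n$ copies of $\lambda_i$. For $[0,R]$, take $c=0$ and $R$ ones. For $N_z$, take $c=z-R$, the number $R+1$, and $R-1$ ones. For an arc $e$ with such a label, let $G_e=\sum_j g_j$ and $c_e=2c+G_e$. Then the numbers $c_e\pm g_1\pm\dots\pm g_m$ are exactly the doubles of the elements of the label. Let
\[
B=1+\sum_e\big(|c_e|+G_e\big).
\]
We obtain $H$ by replacing each arc $e=uv$ by a path from $u$ to $v$ with successive edge lengths $B\Delta_e+c_e,\ g_1,\dots,g_m$. These lengths are positive, and $H$ is a simple planar graph.

\begin{claim}
$H$ has a folding if and only if $D$ has a solution.
\end{claim}

\begin{proof}
If $\psi$ is a solution, then $2\psi+Bh$ extends along the new paths to a folding.

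Conversely, let $\varphi$ be a folding. Let $\varepsilon_e\in\{-1,1\}$ be the sign of the change of $\varphi$ along the first edge of the path for $e$. By translating and negating $\varphi$, we may assume that $\varphi(s)=0$ and that the floor has sign $1$. Let $\Pi$ be a directed path from $s$ to $t$ that avoids the floor. Computing $\varphi(t)$ along $\Pi$ and along the floor gives
\[
B\cdot\Big|\sum_{e\in\Pi}\varepsilon_e\Delta_e-h(t)\Big|\leq B-1 .
\]
Hence $\sum_{e\in\Pi}\varepsilon_e\Delta_e=h(t)=\sum_{e\in\Pi}\Delta_e$, and all signs on $\Pi$ are $1$. So all arcs have sign $1$, and $(\varphi-Bh)/2$ restricts to a solution of $D$.
\end{proof}

The unions of consecutive fronts form a path decomposition of $D$ of width $k+1$. For each arc we insert copies of a bag that contains its ends, and add to each copy two consecutive vertices of the new path. This gives a decomposition of $H$ of width at most $k+3$.

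All numbers in the construction are polynomially bounded. We name each vertex by the operation that creates it. The vertex at a given position of a given front can be found by scanning the earlier operations, so the front need not be stored. Hence logarithmic space suffices.
\end{proof}

\subsection{Capacitated Representation}
\label{subsection:representation}

A \emph{complex} $K$ is a family of sets of size one, two or three that is closed under taking nonempty subsets. Its members are \emph{simplices}, and are called vertices, edges and triangles according to their size. The complex is \emph{planar} if the graph of its vertices and edges has a plane drawing in which each triangle of $K$ bounds a face.

A \emph{representation} of $K$ is a triple of linear orders on its vertex set for which every simplex is closed. The \emph{outdegree} of $v$ in a representation is the number of edges $vu$ of $K$ such that $v$ beats $u$. By Lemma~\ref{lemma:cones}, it is at most three.

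\begin{verse}
{\sc Capacitated Representation}\\
{\bf Input:} Planar complex $K$ with vertex set $V$; capacities $\kappa:V\to[0,3]$.\\
{\bf Parameter:} The pathwidth of the graph of $K$.\\
{\bf Question:} Does $K$ have a representation in which each vertex $v$ has outdegree at most $\kappa(v)$?
\end{verse}

\begin{theorem}
\label{theorem:representation}
{\sc Planar Folding} $\preceq$ {\sc Capacitated Representation}.
\end{theorem}

\begin{proof}
Let $(H,w)$ be an instance of {\sc Planar Folding}, and let $M=8|V(H)|$.

\paragraph{Strip gadget}
A \emph{strip of length $q\geq0$} between vertices $u$ and $v$ has new vertices $x_0,x_1,\dots,x_{2q}$. It consists of the triangles $x_jx_{j+1}x_{j+2}$ for $j\in[0,2q-2]$, their edges, and the edges $ux_0$ and $x_{2q}v$. We call $x_j$ \emph{even} or \emph{odd} according to the parity of $j$. The strip is bounded by two paths,
\begin{align*}
\text{the \emph{spine}}\quad & u,\ x_0,x_2,x_4,\dots,x_{2q},\ v,\\
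\text{the \emph{rim}}\quad & u,\ x_0,\ x_1,x_3,\dots,x_{2q-1},\ x_{2q},\ v .
\end{align*}
For $q=0$, both are the path $u,x_0,v$. If $q\geq 1$, then $x_{2q-1}$ has capacity $0$ and the other odd vertices have capacity $1$. All remaining vertices have capacity $3$.

We obtain $(K,\kappa)$ by replacing each edge $e$ of $H$ by a strip of length $Mw(e)$. A strip can be drawn in a narrow band around its edge, with the rim on either side, so $K$ is planar. Inserting bags with three consecutive vertices of a strip increases the width of a path decomposition by at most three. The construction takes logarithmic space. Its correctness follows from the next two claims.

\begin{claim}
\label{claim:sound}
If $K$ has a representation that respects $\kappa$, then $H$ has a folding.
\end{claim}

\begin{proof}
We first extend $K$ to a triangulation. Add three elements $r_1,r_2,r_3$ to $V$. Put $r_i$ at the top of $<_i$, and below all of $V$ in the other two orders. All singletons, all simplices of $K$ and the three pairs $r_ir_j$ are now closed. Let $T$ be the graph of all closed pairs, with each edge directed away from the end that beats the other.

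For $v\in V$ we have $r_i\in C_i(v)$. So by Lemma~\ref{lemma:cones}, $v$ has exactly three outgoing edges in $T$, which end in $\mu_1(v)$, $\mu_2(v)$ and $\mu_3(v)$. No $r_i$ beats an element of $V$. Hence $T$ has $|V|+3$ vertices and $3|V|+3$ edges. It is planar by Theorem~\ref{theorem:schnyder}(a), and so it is a triangulation. Fix a plane drawing of $T$.

Every triangle $\sigma$ of $K$ bounds a face of $T$. To see this, let $u\in V\setminus\sigma$, and let $i$ be such that $u$ lies above $\sigma$ in $<_i$. The path $u,\mu_i(u),\mu_i(\mu_i(u)),\dots$ increases in $<_i$, so it avoids $\sigma$ and ends in $r_i$. Thus $T-\sigma$ is connected, and one side of $\sigma$ contains no vertex.

If we walk along a path or cycle of $T$ through a vertex $v\in V$, then the \emph{turn} at $v$ is the number of outgoing edges of $v$ that lie strictly on our left, minus the number strictly on our right. It belongs to $[-3,3]$. We show that
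\begin{equation}
\label{equation:turn}
\text{the turns along any cycle $C$ with vertices in $V$ sum to $6$ or $-6$.}
\end{equation}
The triangle $r_1r_2r_3$ lies on one side of $C$. Suppose that $\nu$ vertices lie on the other side. They are the tails of $3\nu$ edges on that side, so by~\eqref{equation:euler} exactly $|C|-3$ edges on that side have their tail on $C$. The vertices of $C$ have $3|C|$ outgoing edges, and $|C|$ of these belong to $C$. This leaves $|C|+3$ for the side of $r_1r_2r_3$, which proves~\eqref{equation:turn}.

Now consider a strip of $K$ of length $q>0$; note that $q\geq M\geq2$. Its odd vertices have total capacity $q-1$ and span $q-1$ edges. Hence every edge of the strip between an even and an odd vertex is directed towards the odd vertex.

Let $j\in[1,q-1]$. As the triangles of the strip are faces, the neighbors $x_{2j-2}$, $x_{2j-1}$, $x_{2j+1}$, $x_{2j+2}$ of $x_{2j}$ are consecutive around it. So on one side of the spine, $x_{2j}$ has exactly two edges, and both are outgoing. This is the same side for all $j$, because $x_{2j}$ and $x_{2j+2}$ share the face $x_{2j}x_{2j+1}x_{2j+2}$ along their spine edge. Each of the $q-1$ vertices $x_2,\dots,x_{2q-2}$ has one more outgoing edge, and $q-2$ of these edges are the spine edges between them. Therefore the turns of the spine at these vertices sum to $\pm(2q-2)$ or $\pm(2q-3)$. Together with the turns at $x_0$ and $x_{2q}$, the sum is within $9$ of $2q$ or of $-2q$. The last statement also holds for $q=0$.

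For each edge $uv$ of $H$ we can thus choose $\delta(u,v)=-\delta(v,u)\in\{w(uv),-w(uv)\}$ such that the turns at the interior vertices of the spine, walked from $u$ to $v$, sum to within $9$ of $2M\delta(u,v)$. Let $v_0,v_1,\dots,v_\ell=v_0$ be a cycle of $H$. We apply~\eqref{equation:turn} to the cycle formed by its spines. As each $v_j$ contributes a turn of absolute value at most $3$, we get
\[
2M\cdot\Big|\sum_{j=1}^{\ell}\delta(v_{j-1},v_j)\Big|\leq 9\ell+3\ell+6\leq14\ell<2M .
\]
So $\delta$ sums to zero along every cycle of $H$. It follows that there is a function $\varphi:V(H)\to\Z$ with $\varphi(v)-\varphi(u)=\delta(u,v)$ for all edges $uv$. This is a folding.
\end{proof}

\begin{claim}
\label{claim:complete}
If $H$ has a folding, then $K$ has a representation that respects $\kappa$.
\end{claim}

\begin{proof}
Let $\varphi$ be a folding. Draw $H$ inside a triangle on three new vertices, set $\varphi=0$ on these, and add edges to obtain a plane triangulation $H^+$. Choose a 3-orientation of $H^+$ by Theorem~\ref{theorem:schnyder}(b).

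Replace each inner edge $uv$ of $H^+$ by a strip of length $M|\varphi(u)-\varphi(v)|$. For the edges of $H$ we use the strips of $K$. If $\varphi(v)>\varphi(u)$, then we draw the rim on the left when walking from $u$ to $v$. Direct the spine as a path in the direction of the edge that it replaces. Direct the path $x_1,x_3,\dots,x_{2q-1}$ towards $x_{2q-1}$, and all other edges of the strip from their even to their odd end. This orientation respects the capacities, and the inner vertices of $H^+$ still have outdegree three.

A vertex $x_j$ of outdegree $o$ receives $3-o$ \emph{stems}. Each stem is assigned to a face, and will later become an outgoing edge in that face. For $q>0$, the odd vertices have $2q+1$ stems in total, $x_0$ and $x_{2q}$ have one each, and the other even vertices have none. Assign the stem of $x_0$ to the face beside the strip along the spine, and all other stems to the face beside the strip along the rim. For $q=0$, assign one of the two stems of $x_0$ to each of these faces.

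The \emph{surplus} of a side of a strip is its number of stems, minus its number of edges, plus one. For $q>0$, the spine has surplus $1-(q+2)+1=-q$ and the rim has surplus $(2q+2)-(q+3)+1=q$. For $q=0$ both sides have surplus $0$, and the same count gives $0$ for an outer edge of $H^+$. So, for every edge $uv$ of $H^+$, the left side when walking from $u$ to $v$ has surplus $M(\varphi(v)-\varphi(u))$. These numbers cancel around each inner face of $H^+$. The triangles of the strips have no stems. Hence
\begin{equation}
\label{equation:stems}
\text{every bounded face of length $\ell$ has exactly $\ell-3$ stems.}
\end{equation}

Each face is bounded by a cycle. If a face has length at least four, then by~\eqref{equation:stems} some but not all of its vertices have a stem in it. So it has consecutive vertices $y,y',y''$ such that $y$ has a stem in the face and $y'$ has none. Replace this stem by an edge from $y$ to $y''$, drawn inside the face. This cuts off a triangle, and we assign the remaining stems to the other part. Property~\eqref{equation:stems} is preserved.

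We repeat this until all faces are triangles. At that point no stems are left, so all inner vertices have outdegree three. There are no parallel edges: a cycle of length two that encloses $\nu$ vertices would enclose their $3\nu$ outgoing edges, whereas by~\eqref{equation:euler} it encloses only $3\nu-1$ edges. We have therefore obtained a plane triangulation with a 3-orientation. All vertices of $K$ are inner, and all triangles of $K$ are faces. Restricting the orders of Theorem~\ref{theorem:schnyder}(c) to $V$ gives a representation of $K$ with the outdegrees chosen above.
\end{proof}

Theorem~\ref{theorem:representation} follows from Claims~\ref{claim:sound} and~\ref{claim:complete}.
\end{proof}

\section{Application to Dimension}
\label{section:application}

We now turn to the problem of Theorem~\ref{theorem:main}. Subsection~\ref{subsection:plugs} gives the last reduction, and Subsection~\ref{subsection:consequences} collects the consequences.

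\subsection{Planar posets of height two}
\label{subsection:plugs}

\begin{verse}
{\sc Planar 3-Dimension}\\
{\bf Input:} Planar poset $P$ of height two.\\
{\bf Parameter:} The pathwidth of the cover graph of $P$.\\
{\bf Question:} Is $\dim(P)\leq3$?
\end{verse}

The \emph{sun} is the graph with vertices $a_1,a_2,a_3,b_1,b_2,b_3$ and the nine edges $a_ia_{i+1}$, $a_ib_i$ and $b_ia_{i+1}$, with indices modulo three. It is outerplanar and connected.

We use the well-known fact that the sun has no path decomposition with bags of size at most three. In such a decomposition, each of its four triangles would be a bag. Two of the bags $\{a_i,b_i,a_{i+1}\}$ would then lie on the same side of the bag $\{a_1,a_2,a_3\}$. The nearer one misses a vertex $a_j$ that the farther one contains, which is impossible.

\begin{theorem}
\label{theorem:plugs}
{\sc Capacitated Representation} $\preceq$ {\sc Planar 3-Dimension}.
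\end{theorem}

\begin{proof}
Let $(K,\kappa)$ be an instance with vertex set $V$. We may assume that $K$ has an edge, as otherwise the answer is yes.

\paragraph{Plug gadget}
A \emph{plug at $v\in V$} has sixteen new elements. They are the six vertices and the nine edges of a new copy of the sun, and a \emph{lid}, which is the set consisting of $v$ and these six vertices.

The poset $P$ consists of the simplices of $K$ and $3-\kappa(v)$ plugs at each vertex $v$. Its minimal elements are the vertices of $K$ and of the suns. Its other elements are the edges and triangles of $K$, the edges of the suns, and the lids. Each of these is a set of minimal elements, and lies above exactly its members. There are no further comparabilities. In particular, \emph{a lid is incomparable with the edges of its sun}, and a triangle is incomparable with its edges.

The poset has height two. To draw its cover graph, take a drawing of $K$, subdivide each edge, and place each triangle in its face. For a plug, take an outerplanar drawing of the sun, subdivide each edge, and place the lid in the outer face. The plug is joined to the rest by the single edge from its lid to $v$. So the cover graph is planar, and $P$ is planar by Theorem~\ref{theorem:dlr}.

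Each simplex of $K$ is contained in a bag of the given path decomposition. We insert a copy of a suitable bag for each edge, triangle and plug, and add the new elements to it. This increases the width by at most sixteen. The construction takes logarithmic space.

\begin{claim}
\label{claim:plugsound}
If $\dim(P)\leq3$, then $K$ has a representation that respects $\kappa$.
\end{claim}

\begin{proof}
Let $<_1,<_2,<_3$ be a realizer of $P$. We take closed sets and cones with respect to its restriction to the minimal elements. All singletons are closed. Each other element of $P$ is closed as well, since a minimal element outside it lies above it in one of the orders. In particular, the restriction to $V$ is a representation of $K$.

We show that each plug at $v$ has a sun vertex in a cone of $v$. Suppose not. Then for each vertex $x$ of the sun there is exactly one index $i(x)$ with $x<_{i(x)}v$. An edge $e=xy$ of the sun is incomparable with $v$, so $e<_iv$ for some $i$, and then $i(x)=i(y)=i$. As the sun is connected, this index is the same for all edges, say $1$. Let $f$ be the lid. Then $e<_1v<_1f$ for each edge $e$ of the sun.

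Since $e$ and $f$ are incomparable, $e$ lies above $f$ in $<_2$ or in $<_3$. In that order, $e$ lies above all vertices of the sun. Let $j(e)$ be the other index in $\{2,3\}$. Each vertex of the sun outside $e$ then lies above $e$ in $<_1$ or in $<_{j(e)}$.

List the vertices of the sun as $z_1<_1z_2<_1\dots<_1z_6$. Let $X_1=\{z_1\}$. For $m\geq2$, let $X_m$ consist of $z_m$ and the least elements of $\{z_1,\dots,z_{m-1}\}$ in $<_2$ and in $<_3$. A vertex that is not least in some prefix of the list is not least in a longer prefix, so the sets containing a given vertex form an interval. Now let $e=z_\ell z_m$ be an edge with $\ell<m$. The vertices $z_1,\dots,z_{m-1}$ lie below $e$ in $<_1$. So all of them except $z_\ell$ lie above $e$, and hence above $z_\ell$, in $<_{j(e)}$. Thus $e\subseteq X_m$. We have found a path decomposition of the sun with bags of size at most three, a contradiction.

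So the lid of each plug at $v$ is a closed set that contains $v$ and meets a cone of $v$. By Lemma~\ref{lemma:cones}, its sun contains one of the at most three elements $\mu_i(v)$. By the same lemma, each neighbor of $v$ in $K$ that is beaten by $v$ is one of these elements. The suns are disjoint from each other and from $V$. Hence the outdegree of $v$ is at most $3-(3-\kappa(v))=\kappa(v)$.
\end{proof}

\begin{claim}
\label{claim:plugcomplete}
If $K$ has a representation that respects $\kappa$, then $\dim(P)\leq3$.
\end{claim}

\begin{proof}
Cones now refer to the given representation on $V$. We assign to each element of $P$ an \emph{anchor} in $10\Z^3$, and place the element at a point near its anchor. Points are compared coordinatewise.

For $v\in V$, let the $i$th coordinate of the anchor $\hat v$ be $20$ times the rank of $v$ in $<_i$, with ranks from $1$ to $|V|$. The anchor $\hat\sigma$ of a simplex $\sigma$ is the coordinatewise maximum of the anchors of its vertices. As $\sigma$ is closed,
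\begin{equation}
\label{equation:closed}
\hat u\leq\hat\sigma \quad\text{if and only if}\quad u\in\sigma .
\end{equation}
We place a vertex at its anchor, an edge at its anchor plus $(2,2,2)$, and a triangle at its anchor plus $(1,1,1)$.

Call an index $i$ \emph{free at $v$} if no neighbor of $v$ in $K$ belongs to $C_i(v)$. At least $3-\kappa(v)$ indices are free at $v$, so we can give the plugs at $v$ distinct free indices. Consider a plug at $v$ with index $i$. Let $t$ be the $i$th coordinate of the anchor of $\mu_i(v)$, or let $t=20(|V|+1)$ if $C_i(v)$ is empty. All elements of the plug have the same anchor $p$, which is obtained from $\hat v$ by replacing the $i$th coordinate by $t-10$. This strictly increases that coordinate. We place the lid at $p$, and each other element at $p-(7,7,7)$ plus its vector in the following table.
\[
\begin{array}{c|cc|ccc}
j & a_j & b_j & a_ja_{j+1} & a_jb_j & b_ja_{j+1}\\ \hline
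1 & (5,1,3) & (6,4,2) & (5,8,3) & (8,4,3) & (6,8,2)\\
2 & (3,5,1) & (2,6,4) & (3,5,8) & (3,8,4) & (2,6,8)\\
3 & (1,3,5) & (4,2,6) & (8,3,5) & (4,3,8) & (8,2,6)
\end{array}
\]
We note that
\begin{equation}
\label{equation:only}
\text{$v$ is the only vertex $u\in V$ with $\hat u\leq p$.}
\end{equation}
Indeed, any other such vertex lies below $v$ in both orders other than $<_i$. It then belongs to $C_i(v)$, so its $i$th coordinate is at least $t$, which contradicts $\hat u\leq p$.

If $x<y$ in $P$, then the point of $x$ is at most the point of $y$. Conversely, let $x\neq y$ be elements such that the point of $x$ is at most the point of $y$. Each coordinate of a point exceeds that of its anchor by a number in $[-6,2]$. Hence the anchor of $x$ is at most the anchor of $y$. We check in five cases that $x<y$ in $P$.
\begin{itemize}
\item \emph{Both are simplices of $K$.} By~\eqref{equation:closed}, $x\subset y$. Suppose that $x$ is an edge and $y$ a triangle. The third vertex of $y$ does not lie above $x$ in all three orders, since singletons are closed. So $\hat x$ and $\hat y$ agree in some coordinate, and there the point of $x$ is larger, a contradiction. Hence $x$ is a vertex of $y$.

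\item \emph{Both belong to the same plug.} In the table, the six vertices are pairwise incomparable and each edge lies above exactly its two ends among them. It follows that the edges are pairwise incomparable and lie below no vertex. The vector $(7,7,7)$ of the lid lies above all vertices and is incomparable with all edges. This agrees with $P$.

\item \emph{$x$ is a simplex of $K$, and $y$ belongs to a plug at $v$ with anchor $p$.} By~\eqref{equation:only}, $x=v$. The point $\hat v$ agrees with $p$ in two coordinates, while each element of the plug other than the lid is smaller than $p$ in at least two coordinates. So $y$ is the lid.

\item \emph{$x$ belongs to a plug at $v$ with index $i$ and anchor $p$, and $y$ is a simplex of $K$.} The $i$th coordinate of $\hat y$ is a multiple of $20$ and at least $t-10$, so it is at least $t$. Hence $C_i(v)$ is nonempty, and the anchors of $v$ and $\mu_i(v)$ are both at most $\hat y$. By~\eqref{equation:closed}, these two vertices are adjacent in $K$. This is impossible, as $i$ is free at $v$.

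\item \emph{They belong to different plugs.} By~\eqref{equation:only}, the plugs are at the same vertex $v$. Their anchors arise from $\hat v$ by increasing different coordinates, so they are incomparable. This case is impossible too.
\end{itemize}
Thus we have embedded $P$ in $\R^3$.
\end{proof}

Theorem~\ref{theorem:plugs} follows from Claims~\ref{claim:plugsound} and~\ref{claim:plugcomplete}.
\end{proof}

\subsection{The main theorem and its consequences}
\label{subsection:consequences}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
A realizer can be verified in polynomial time, so the problem is in $\NP$. Theorems~\ref{theorem:folding}, \ref{theorem:representation} and~\ref{theorem:plugs} give {\sc Accepting NNCCM} $\preceq$ {\sc Planar 3-Dimension}. The latter is therefore $\NP$-hard by Lemma~\ref{lemma:clique}, and $\XNLP$-hard by Theorem~\ref{theorem:nnccm}.
\end{proof}

\begin{corollary}
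{\sc Planar 3-Dimension} remains $\NP$-complete when each element is comparable with at most nine others.
\end{corollary}

\begin{proof}
In a plane drawing of the instance $H$ of {\sc Planar Folding}, replace each vertex by a path with edges of length zero, and attach its edges to distinct vertices of the path in their cyclic order. This gives an equivalent planar instance of maximum degree three. In the resulting poset, a vertex of $K$ lies in at most four edges and three triangles, and has at most two plugs. The only exceptions are the vertices $x_{2q-1}$, which lie in at most three edges and two triangles, and have three plugs. All other elements are comparable with at most seven others.
\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\NP$, no polynomial time algorithm approximates the dimension of planar posets within a factor smaller than $4/3$. For height two, this bound is tight.
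\end{corollary}

\begin{proof}
Such an algorithm would distinguish dimension at most three from dimension at least four. For height two, we test for dimension one and two, and otherwise answer four, which is an upper bound by~\cite{FLT10}.
\end{proof}

\begin{corollary}
Unless the Exponential Time Hypothesis fails, {\sc Planar 3-Dimension} has no algorithm with running time $f(p)N^{o(p)}$, where $N$ is the number of elements, $p$ is the pathwidth of the cover graph, and $f$ is computable.
\end{corollary}

\begin{proof}
Lemma~\ref{lemma:clique} and our three reductions turn an instance of {\sc Clique} with parameter $k$, in polynomial time, into an equivalent poset with $p\leq k+22$. Under the hypothesis, {\sc Clique} on $n$ vertices cannot be solved in time $f(k)n^{o(k)}$~\cite{CHKX06}.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

Computing the dimension of a planar poset is $\NP$-hard, already for height two and dimension three. We close with two questions that our method does not answer.

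\subsection{Larger dimension}
Is it $\NP$-complete, for each fixed $d\geq4$, to decide whether a planar poset has dimension at most $d$? By~\cite{FLT10}, hard instances would need height at least three. Both the plug and the winding argument depend on having exactly three orders, and we do not know how to raise the dimension of our posets by one while keeping them planar.

\subsection{Bounded pathwidth}
A strip can wind only by an amount proportional to its size. For this reason our hard instances have unbounded pathwidth, and {\sc Planar Folding} itself is in $\XNLP$. For {\sc Planar 3-Dimension} we have proved only hardness. Is it also in $\XNLP$, or at least solvable in polynomial time for each fixed pathwidth?

\begin{thebibliography}{99}

\bibitem{BFR72}
K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks}, 2:11--28, 1972.

\bibitem{PD1}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
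Planarity and dimension I.
arXiv:2510.18603, 2025.

\bibitem{PD2}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
Planarity and dimension II.
arXiv:2607.09294, 2026.

\bibitem{BCW22}
H.~L. Bodlaender, G.~Cornelissen, and M.~van der Wegen.
Problems hard for treewidth but easy for stable gonality.
In \emph{Proceedings of WG 2022}.

\bibitem{BGNS}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic space.
arXiv:2105.14882, 2021.

\bibitem{BS24}
H.~L. Bodlaender and K.~Szil\'agyi.
XNLP-hardness of parameterized problems on planar graphs.
In \emph{Proceedings of WG 2024}.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.}, 72:1346--1367, 2006.

\bibitem{DLR90}
G.~Di Battista, W.-P. Liu, and I.~Rival.
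Bipartite graphs, upward drawings, and planarity.
\emph{Inf. Process. Lett.}, 36:317--322, 1990.

\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{Amer. J. Math.}, 63:600--610, 1941.

\bibitem{EST15}
M.~Elberfeld, C.~Stockhusen, and T.~Tantau.
On the space and circuit complexity of parameterized problems: classes and completeness.
\emph{Algorithmica}, 71:661--701, 2015.

\bibitem{Fel04}
S.~Felsner.
\emph{Geometric Graphs and Arrangements}.
Vieweg, 2004.

\bibitem{FLT10}
S.~Felsner, C.~M. Li, and W.~T. Trotter.
Adjacency posets of planar graphs.
\emph{Discrete Math.}, 310:1097--1104, 2010.

\bibitem{FMP17}
S.~Felsner, I.~Musta\c{t}\u{a}, and M.~Pergel.
The complexity of the partial order dimension problem: closing the gap.
\emph{SIAM J. Discrete Math.}, 31:172--189, 2017.

\bibitem{FN11}
S.~Felsner and J.~Nilsson.
On the order dimension of outerplanar maps.
\emph{Order}, 28:415--435, 2011.

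\bibitem{FO01}
H.~de Fraysseix and P.~Ossona de Mendez.
On topological aspects of orientations.
\emph{Discrete Math.}, 229:57--72, 2001.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{GT01}
A.~Garg and R.~Tamassia.
On the computational complexity of upward and rectilinear planarity testing.
\emph{SIAM J. Comput.}, 31:601--625, 2001.

\bibitem{JKKLMS23}
B.~M.~P. Jansen, L.~Khazaliya, P.~Kindermann, G.~Liotta, F.~Montecchiani, and K.~Simonov.
Upward and orthogonal planarity are W[1]-hard parameterized by treewidth.
In \emph{Proceedings of GD 2023}.

\bibitem{Kel81}
D.~Kelly.
On the dimension of partially ordered sets.
\emph{Discrete Math.}, 35:135--156, 1981.

\bibitem{PS06}
D.~Poulalhon and G.~Schaeffer.
Optimal coding and sampling of triangulations.
\emph{Algorithmica}, 46:505--527, 2006.

\bibitem{Sax79}
J.~B. Saxe.
Embeddability of weighted graphs in $k$-space is strongly NP-hard.
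In \emph{Proceedings of the 17th Allerton Conference}, pages 480--489, 1979.

\bibitem{Sch89}
W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order}, 5:323--343, 1989.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore.
The dimension of planar posets.
\emph{J. Combin. Theory Ser. B}, 22:54--67, 1977.

\bibitem{Yan82}
M.~Yannakakis.
The complexity of the partial order dimension problem.
\emph{SIAM J. Algebraic Discrete Methods}, 3:351--358, 1982.

\end{thebibliography}

\end{document}
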